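# THE FUNDAMENTAL THEOREM OF ASSET PRICING IN CONTINUOUS-TIME MODELS WITH INDUSTRIAL INVESTMENT OPPORTUNITIES AND NONLINEAR RETURNS

Claude

*Autonomous unpublished manuscript*

We consider a continuous-time market whose gains are general semimartingales and depend in a concave way on the positions, as happens with industrial projects, funding costs or convex constraints. The gains do not form a cone, and sure profits are possible. Our main result is that there is *no unbounded profit with bounded risk* if and only if there exist a strictly positive local martingale $Z$ and a finite predictable *rent* process $A$ such that $Z(X-A)$ is a local supermartingale for every admissible gain $X$. Jumps and infinitely many assets are allowed. We then show that the Delbaen–Schachermayer theorem fails for nonlinear returns when credit lines are constant, and that it is restored by credit limits which account for future rents. We also obtain super-hedging theorems, and we prove that the same no-arbitrage condition is necessary and sufficient for the existence of optimal consumption.

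**1. Introduction.** We consider an agent who trades financial assets and runs industrial projects with decreasing returns. In discrete time and with proportional transaction costs, such a model was studied by Bouchard and Pham [6]. Under a robust no-arbitrage condition, they obtained the closedness of the attainable claims, a dual formulation and the existence of an optimal consumption. Pennanen [26], Pennanen and Penner [27] and Bouchard and Nguyen Huu [5] later developed discrete-time theories which tolerate limited sure profits.

In continuous time, the Fundamental Theorem of Asset Pricing is known when the gains form a cone; see Delbaen and Schachermayer [10] and Kabanov [14]. For finitely many unconstrained assets, the weaker condition of no unbounded profit with bounded risk (NUPBR) is equivalent to the existence of a local martingale deflator [15, 19, 28]. With constraints on proportions, or with infinitely many assets, it yields supermartingale deflators [7, 17, 20].

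For nonlinear gains, the existence of prices has been an assumption. Föllmer and Kramkov [12] start from an equivalent measure under which all gains become local supermartingales after one increasing process is subtracted. The same hypothesis is used by Mnif and Pham [24], and in the sufficient conditions of Larsen and Žitković [22]. Nguyen Huu [25] adds bounded production at finitely many dates to a financial market which is assumed to have pricing measures. For markets with funding costs, Bielecki, Cialenco and Rutkowski [4] give sufficient conditions for no arbitrage, and doubt that martingale methods can produce a fundamental theorem in a general nonlinear framework.

Our aim is to prove such a theorem for concave returns. Three difficulties arise.

1. A profitable project is an arbitrage in the usual sense. Prices cannot make its profit vanish, and can only keep it finite. The dual variables must include this profit, which we call the rent.
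2. Positions can be scaled down but not up. The changes of numéraire used in [15, 28] are therefore not available.
3. An agent who expects a sure profit can run into debt and repay with certainty. A lower bound on terminal wealth then gives no lower bound at earlier dates, and an early step of [10] breaks down.

Theorem 3.1 characterizes NUPBR by the existence of a local martingale price system with a finite rent. Thus the hypothesis of [12] holds locally exactly when NUPBR does. Corollary 3.1 extends this to returns which also depend on wealth, and covers different borrowing and lending rates. The idea of the proof is to apply the separation theorem to whole processes instead of terminal values. This removes the third difficulty and gives a countably additive measure on $\Omega\times[0,T]$, whose martingale factor is the deflator.

For equivalent pricing measures the third difficulty is real, as Example 3.2 shows. Theorem 3.3 gives the correct statement in terms of credit limits. Theorem 4.1 shows that NUPBR is the exact condition for the existence of optimal consumption.

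Two restrictions should be noted. Unlike [6], we do not treat transaction costs. Also, as with the separating measures of [14], our prices apply to gains which are locally bounded from below.

Section 2 presents the model. The fundamental theorems are stated in Section 3 and the consumption problem in Section 4. Section 5 deals with closure properties and Section 6 with duality. The existence result is proved in Section 7.

We use the following notation. The space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\mathbb P)$ satisfies the usual conditions, $\mathcal F_0$ is trivial and $\mathcal F_T=\mathcal F$. We write $H\cdot X$ for stochastic integrals, $X^*:=\sup_t|X_t|$, and $X^\tau$ for a stopped process, with $X_{0-}:=X_0$ and $\inf\varnothing:=\infty$. "Locally" refers to stopping times $\tau_k\le T$ with $\mathbb P[\tau_k=T]\to1$. The space $\mathcal S$ of semimartingales null at $0$ carries the complete Émery metric [11]
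$$\|X\|:=\sup\{\mathbb E[(G\cdot X)^*\wedge1]: G\text{ predictable},\ |G|\le1\},$$
whose topology is invariant under equivalent changes of measure. We write $X\preceq X'$ if $X'-X$ is nondecreasing. This relation is closed in $\mathcal S$.

The *drift* of a special semimartingale is its predictable finite variation part. Every predictable $D$ of finite variation has a *Hahn set*, that is, a predictable $\Gamma$ such that $1_\Gamma\cdot D$ and $-1_{\Gamma^c}\cdot D$ are nondecreasing [13, I.3.13]. Finally, $m:=\mathbb P\otimes(dt+\delta_T)$ on the optional $\sigma$-field. An inequality between càdlàg processes which holds $m$-a.e. holds at all times.

## 2. A continuous-time model with concave returns.

2.1. *Concave markets.* We describe the market by its set of discounted gain processes. A set $\mathcal X\subset\mathcal S$ is a *concave market* if:

(M1) $0\in\mathcal X$, and $G\cdot X+(1-G)\cdot X'\in\mathcal X$ for all $X,X'\in\mathcal X$ and all predictable $G$ with values in $[0,1]$.

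(M2) If $X\in\mathcal S$ and $X\preceq X'\in\mathcal X$, then $X\in\mathcal X$.

(M3) $\mathcal X$ is closed in $\mathcal S$.

Condition (M1) is the predictable convexity of [12], and (M2) is free disposal. The closure of any set satisfying (M1) and (M2) is a concave market, so there is no restriction on the number of assets or projects.

A *credit line* is an adapted càdlàg process $\Lambda\ge1$. We set $\mathcal X(\Lambda):=\{X\in\mathcal X:X\ge-\Lambda\}$, and call $\Lambda$ *viable* if $\{X_T:X\in\mathcal X(\Lambda)\}$ is bounded in probability. By (M1), $\mathcal X(k\Lambda)\subset k\mathcal X(\Lambda)$ for $k\ge1$. Hence every credit line below a multiple of a viable one is viable. The basic no-arbitrage condition is

$$\text{NUPBR}:\quad\text{the constant credit line }1\text{ is viable}.$$

2.2. *Financial and industrial plans.* The main example is as follows. Let $S$ be an $\mathbb R^d$-valued semimartingale and $B$ a nondecreasing adapted càdlàg process. Let $K_t(\omega)\subset\mathbb R^d$ be closed convex sets containing $0$. The industrial returns are given by a function $r_t(\omega,h)$, measurable for the product of the optional and Borel $\sigma$-fields, such that:

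(R1) $r_t(\omega,\cdot)$ is concave and continuous on $K_t(\omega)$, and $r_t(\omega,0)=0$.

(R2) For each $k$ there is an optional $\rho^k$ with $\int_0^T\rho^k\,dB<\infty$ and $|r(h)|\le\rho^k$ for all $h\in K$ with $|h|\le k$.

A *plan* is a predictable process $H$ with values in $K$. The gain of a bounded plan is
$$R(H):=H\cdot S+\int_0^\cdot r_t(H_t)\,dB_t .$$
Returns may be negative, and may be paid continuously or in random lump sums. With $B_t=\lfloor t\rfloor$ we recover discrete-time returns as in [6].

For bounded plans, predictable sets $\Gamma$ and predictable $G$ with values in $[0,1]$, we have
$$1_\Gamma\cdot R(H)=R(H1_\Gamma),\qquad G\cdot R(H)+(1-G)\cdot R(H')\preceq R(GH+(1-G)H').\tag{2.1}$$
By dominated convergence,
$$R(H^n)\to R(H)\text{ in }\mathcal S\quad\text{if the }H^n\text{ are uniformly bounded and }H^n\to H\text{ pointwise}.\tag{2.2}$$

A plan $H$ is *integrable* if $R(H1_{|H|\le k})$ converges in $\mathcal S$, and the limit is then denoted by $R(H)$. A plan $H$ *dominates* $X\in\mathcal S$ if $1_\Gamma\cdot X\preceq R(H1_\Gamma)$ for each predictable $\Gamma$ on which $H$ is bounded. By (2.2), it suffices to check this along one sequence of such sets increasing to $\Omega\times[0,T]$. We define
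$$\mathcal X(K,R):=\{X\in\mathcal S:X\text{ is dominated by some plan}\}.$$

As in discrete time, closedness requires a condition on positions which can be scaled up at no cost. A predictable set $E$ is *idle* if $R(H1_E)=0$ for all bounded plans $H$. A bounded predictable $G$ is *reversible* if $K+\mathbb RG\subset K$ and $R(H+\beta G)=R(H)$ for all bounded plans $H$ and bounded predictable real $\beta$. The condition is:

(N) Let $G$ be bounded and such that, for every $\lambda>0$, $\lambda G$ is a plan and $R(\lambda G)$ is nondecreasing. Then $G1_{E^c}$ is reversible for some idle set $E$.

THEOREM 3.1 and the other results below apply to this model by virtue of the next statement.

THEOREM 2.1. *Let* (R1), (R2) *and* (N) *hold. Then:*

(i) $\mathcal X(K,R)$ *is a concave market.*

(ii) *It satisfies NUPBR if and only if* $\{R(H)_T:H\text{ bounded plan},\ R(H)\ge-1\}$ *is bounded in probability.*

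(iii) *If $\Lambda$ is viable, every $X\in\mathcal X(K,R)$ with $X\ge-\Lambda$ satisfies $X\preceq R(H)$ for some integrable plan $H$.*

PROOF. See Section 5.2. □

REMARK 2.1. Condition (N) corresponds to Lemma 5.1 in [6]. For $r=0$, closedness was studied in [9, 23]. The condition is automatic if the sets $K_t(\omega)$ are bounded. Suppose now that $h=(\theta,I)$, where the financial position $\theta$ is unconstrained, the industrial position $I$ lies in a set $K^I$, and $r$ depends only on $I$.

1. If $K^I$ is bounded, (N) follows from NUPBR for bounded plans. Indeed $G^I=0$, and the processes $R(\lambda G)=\lambda G\cdot S$ are nondecreasing and bounded in probability, so that $G\cdot S=0$.
2. If $K^I\subset\mathbb R_+^N$, (N) follows from a robust condition in the spirit of [6]: NUPBR for bounded plans persists when $\sum_i\int I^i\,d\tilde B$ is added to the gains, for some nondecreasing $\tilde B$ whose predictable null sets are idle. The same argument shows that $E:=\{G^I\ne0\}$ is $\tilde B$-null and that $(G1_{E^c})\cdot S=0$.

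## 3. The no-arbitrage conditions.

From now on, $\mathcal X$ is an arbitrary concave market.

3.1. *Price systems and rents.* A *price system* is a pair $(Z,A)$ with the following properties. The process $Z$ is a strictly positive local martingale with $Z_0=1$. The *rent* $A$ is a finite nondecreasing predictable càdlàg process with $A_0=0$. Finally,
$$Z(X-A)\text{ is a local supermartingale for each }X\in\mathcal X\text{ locally bounded from below}.\tag{3.1}$$

Our main result is the following.

THEOREM 3.1. *A concave market satisfies NUPBR if and only if it admits a price system.*

PROOF. See Section 6. □

By Lemma 6.2 below, (3.1) extends from $X-A$ to $G\cdot(X-A)$ for all bounded predictable $G\ge0$. Thus a viable technology which is charged the rent $A$ can be replicated at any scale without creating an unbounded profit. If $\mathcal X$ is a cone, one can take $A=0$, as is seen by applying (3.1) to $\lambda X$ and letting $\lambda\to\infty$.

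EXAMPLE 3.1. In the model of Section 2.2, let $K$ be constant, $B_t=t$ and $dS=b\,dt+\sigma\,dW$ for a Brownian motion $W$. Under (N), NUPBR holds if and only if there is a predictable $\lambda$ such that
$$\int_0^T|\lambda_t|^2dt+\int_0^T\sup_{h\in K}\big\{h\cdot(b_t-\sigma_t\lambda_t)+r_t(h)\big\}\,dt<\infty\quad\text{a.s.}$$
For necessity, write $Z=\mathcal E(-\lambda\cdot W+M)$ with $M$ orthogonal to $W$, and apply (3.1) to a countable dense set of constant plans. For sufficiency, take $Z=\mathcal E(-\lambda\cdot W)$, let $A$ be the second integral up to time $t$, and use Theorem 2.1(ii).

For unconstrained financial assets and a Cobb–Douglas project $r(I)=pI^\gamma-\eta I$, with $p,\eta>0$ and $0<\gamma<1$, the rent accrues at the rate $(1-\gamma)(\gamma^\gamma p\,\eta^{-\gamma})^{1/(1-\gamma)}$.

REMARK 3.1. Condition (M3) cannot be dropped. Let a single jump occur at an exponential time $\tau$, with an independent unbounded mark $J\in\mathbb N$, and set $S^i_t:=t\wedge\tau-1_{\{\tau\le t,\,J\ge i\}}$. Consider bounded long positions in finitely many $S^i$, with free disposal. If $X\ge-1$, the total position is at most $1+X_-$ a.e. before $\tau$, so that $X\le e^T-1$. Thus (M1), (M2) and NUPBR hold. A price system would make each $ZS^i$ a local supermartingale. By Lemma 6.2, the same would be true of their increasing limit $Z_t(t\wedge\tau)$, which is impossible.

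The theorem also covers dynamics which depend on wealth. In the model of Section 2.2, let $k_t(\omega,\cdot)$ be convex and lower semicontinuous with $k_t(\omega,0)=0$. It measures the equity needed to hold a position. A *funded wealth process* is a process $\mathcal W=x+X\ge0$ such that $X$ is dominated by a plan $H$ with $k(H)\le\mathcal W_-$.

For instance, let $h=(\pi,\ell)$, where $\pi$ is the vector of amounts invested and $\ell\ge0$ is borrowed at a spread $s$ above the lending rate. This corresponds to $r(h)=-s\ell$ and $k(h)=\sum_i\pi^i-\ell$. Margin and collateral requirements are of the same form.

COROLLARY 3.1. *Let* (R1) *and* (R2) *hold, and let* (N) *hold for $K^1:=K\cap\{k\le1\}$. The following are equivalent:*

(i) *The terminal values of the funded wealth processes with $x=1$ are bounded in probability.*

(ii) *There are $Z$ and $A$, with the regularity required of a price system, such that $Z(\mathcal W-(1+\mathcal W_-)\cdot A)$ is a local supermartingale for every funded wealth process $\mathcal W$.*

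Here $A$ serves both as a rent and as a shadow interest rate. We next state the dual formulation. Let $\mathcal T(Z,A)$ be the set of stopping times $\tau\le T$ such that $Z^\tau$ is a martingale and $A_\tau$ is bounded.

THEOREM 3.2. *Let NUPBR hold, let $g\ge0$ be adapted and càdlàg, and let $x\in\mathbb R$. There is $X\in\mathcal X$ with $x+X\ge g$ if and only if*
$$\mathbb E[Z_\tau(g_\tau-A_\tau)]\le x\quad\text{for all price systems }(Z,A)\text{ and all }\tau\in\mathcal T(Z,A).\tag{3.2}$$

3.2. *Pricing measures and credit limits.* A probability $\mathbb Q\sim\mathbb P$ is a *pricing measure* if
$$\alpha(\mathbb Q):=\sup\{\mathbb E^{\mathbb Q}[X_T]:X\in\mathcal X\text{ bounded from below}\}<\infty .$$
Its existence clearly implies that
$$\{X_T:X\in\mathcal X\text{ bounded from below},\ X_T\ge-1\}\text{ is bounded in probability}.\tag{3.3}$$
For a cone, (3.3) is equivalent to no free lunch with vanishing risk, and the converse implication is the theorem of [10, 14]. For nonlinear returns the converse is false. The mechanism below is related to the duality gap for claims unbounded from below; see [3].

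EXAMPLE 3.2. Let $T=4$. A Brownian motion $W$ is observed on $[0,1]$, and $\zeta:=\exp(W_1^2)$, so that $\mathbb E\zeta=\infty$. At time $2$ an independent unbounded integer $J\ge2$ is revealed. At time $3$ one observes $\xi\in\{0,1\}$, with $\mathbb P[\xi=1|\mathcal F_2]=1/J$. Set
$$S_t:=W_{t\wedge1}+(\xi-1/J)1_{t\ge3}.$$
The position $\theta$ in $S$ is unconstrained. A project, run at a level $I\in[0,1]$, pays $\zeta J\xi I$ at time $4$. Before time $4$ the gain of a bounded plan is a local martingale, and the payment is at most $\zeta J$. Hence NUPBR holds for bounded plans, and Theorem 2.1 applies by Remark 2.1.

1. *Condition* (3.3) *holds.* Let $X\ge-a$ and $X_4\ge-1$, with $X\preceq R(\theta,I)$. Put $U_1:=(\theta\cdot S)_1$ and $U:=U_1+\theta_3(\xi-1/J)$. Then $U\ge-a$, and $U\ge-1$ on $\{\xi=0\}$. Therefore $U_1=\mathbb E[U|\mathcal F_2]\ge-1-a/J$. As $J$ is unbounded and independent of $\mathcal F_1$, we get $U_1\ge-1$. Moreover $\mathbb EU_1\le0$ and $\mathbb E[1+X_4|\mathcal F_2]\le1+U_1+\zeta$. This gives (3.3).

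2. *There is no pricing measure.* Such a measure $\mathbb Q$ must give mean zero to each bounded gain $\theta\cdot S$, since this gain can be multiplied by any real number. By martingale representation, $\mathbb Q=\mathbb P$ on $\mathcal F_1$. Also $\mathbb Q[\xi=1|\mathcal F_2]=1/J$. The nonnegative payment $\zeta J\xi$ then has $\mathbb Q$-mean $\mathbb E\zeta=\infty$.

In this example the agent can lock in the profit $\zeta$ at time $2$, but only with a credit of order $\zeta J$. The remedy is to grant the credit that can be repaid for sure, as with the natural debt limit of [2].

Let $L\ge0$ be adapted and càdlàg with $L_T=0$. A gain $X\in\mathcal X$ is *$L$-admissible* if $X\ge-a-L$ for some constant $a$. We call $L$ a *consistent credit limit* if:

(L1) The credit line $1+L$ is viable.

(L2) If $X$ is $L$-admissible and $X_T\ge-b$ for a constant $b\ge0$, then $X\ge-b-L$.

Let $\mathcal C_L$ be the set of $g\in L^\infty$ such that $g\le X_T$ for some $L$-admissible $X$, and set $\alpha_L(\mathbb Q):=\sup_{g\in\mathcal C_L}\mathbb E^{\mathbb Q}[g]$. By monotone convergence, $\alpha=\alpha_0\le\alpha_L$.

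One implication below uses a counterpart of the local boundedness assumed in [10]:

(B) For each $X\in\mathcal X$ there are predictable sets $\Gamma_k\uparrow\Omega\times[0,T]$ and $X^k\in\mathcal X$, locally bounded from below, such that $1_{\Gamma_k}\cdot X\preceq X^k$.

In Section 2.2, (B) holds as soon as the gains of bounded plans are locally bounded from below. This is the case in Example 3.2.

THEOREM 3.3. (i) *If there is a consistent credit limit $L$, there is a pricing measure. Moreover, for $x\in\mathbb R$ and a random variable $g$ bounded from below, there is an $L$-admissible $X$ with $x+X_T\ge g$ if and only if*
$$\mathbb E^{\mathbb Q}[g]-\alpha_L(\mathbb Q)\le x\quad\text{for all }\mathbb Q\sim\mathbb P\text{ with }\alpha_L(\mathbb Q)<\infty .$$

(ii) *Conversely, let* (B) *hold and let $\mathbb Q$ be a pricing measure. Then its density process has a rent $A$ with $\mathbb E^{\mathbb Q}[A_T]<\infty$, and $L_t:=\mathbb E^{\mathbb Q}[A_T-A_t|\mathcal F_t]$ is a consistent credit limit.*

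If sure profits are excluded, as they are in [6], constant credit lines suffice. Let NA denote the condition that $X\in\mathcal X$ bounded from below and $X_T\ge0$ imply $X_T=0$.

COROLLARY 3.2. *NA and NUPBR hold together if and only if, for each $\varepsilon>0$ and each event $E$ with $\mathbb P[E]>0$, there is a pricing measure with $\alpha(\mathbb Q)<\varepsilon\,\mathbb Q[E]$. In this case $L=0$ is a consistent credit limit.*

For a cone, $\alpha$ takes only the values $0$ and $\infty$, and we recover the existence of a separating measure [10, 14].

**4. Existence in the utility maximization problem.** Let $\kappa$ be a nondecreasing adapted càdlàg clock with $\kappa_0=0$ and $\kappa_T\le1$. Let $L\ge0$ be adapted and càdlàg with $L_T=0$. For $x>0$, denote by $\mathcal A(x)$ the set of optional $c\ge0$ such that
$$x+X-\int_0^\cdot c\,d\kappa\ge-L\quad\text{for some }X\in\mathcal X .$$
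The choice $L=0$ forbids borrowing against future rents. If $L$ is consistent, (L2) shows that the constraint amounts to $L$-admissibility and solvency at time $T$, in line with [6].

Let $U$ be finite, concave and nondecreasing on $(0,\infty)$, with $U(0):=U(0+)$. The value function is
$$u(x):=\sup_{c\in\mathcal A(x)}\mathbb E\int_0^TU(c_t)\,d\kappa_t ,$$
where the expectation is $-\infty$ if the negative part is not integrable. We use the usual asymptotic elasticity condition: for some $\gamma\in(0,1)$ and $c_0>0$,
$$U(c_0)>0\quad\text{and}\quad U(\lambda c)\le\lambda^\gamma U(c)\quad\text{for all }\lambda\ge1,\ c\ge c_0 .\tag{4.1}$$

THEOREM 4.1. (i) *If* (L1) *and* (4.1) *hold and $u(x)<\infty$, the supremum is attained.*

(ii) *Let $L=0$ and $\kappa_t=1_{t=T}$. If NUPBR fails, the supremum is attained for no $x>0$ and no bounded strictly increasing $U$.*

The function $U(c)=c/(1+c)$ satisfies the assumptions of both parts. Hence NUPBR, the existence of a price system and the solvability of this single problem are equivalent.

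## 5. The closure property.

5.1. *Compactness of admissible gains.* Fix a viable credit line $\Lambda$. We follow the maximal element argument of [10, 14], organized around uniform tightness as in [8]. The estimates must now use only integrands with values in $[0,1]$, and maximality must be understood for processes.

We use Lemma A1.1 of [10] in the following form. On a finite measure space, every sequence of nonnegative measurable functions has forward convex combinations which converge a.e. The limit is finite if the convex hull of the sequence is bounded in measure.

LEMMA 5.1. *The set $\{(G\cdot X)^*:X\in\mathcal X(\Lambda),\ G\text{ predictable},\ |G|\le1\}$ is bounded in probability.*

PROOF. 1. If $X\in\mathcal X(\Lambda)$ is stopped when it first exceeds a positive level, it stays in $\mathcal X(\Lambda)$. Hence the variables $X^*$ are bounded in probability.

Fix $b>1$. Suppose that $X\in\mathcal X(\Lambda)$, a predictable $G$ and a stopping time $\tau$ satisfy
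$$0\le G^\tau\le1,\qquad X\le b\ \text{ and }\ G\cdot X\ge-b\ \text{ on }[0,\tau).\tag{5.1}$$
For $t\ge\tau$,
$$(G^\tau\cdot X)_t=(G\cdot X)_{\tau-}+G_\tau(X_t-X_{\tau-})\ge-2b-\Lambda_t .$$
Thus $G^\tau\cdot X\in\mathcal X((2b+1)\Lambda)$. For fixed $b$, the variables $(G\cdot X)_T1_{\tau=\infty}$ obtained in this way are therefore bounded in probability.

2. Take $\tau:=\inf\{t:|X_t|>b\}$ and $G:=(b-X_-)/(2b)$. Then
$$G\cdot X=\frac X2-\frac{X^2}{4b}+\frac{[X]}{4b},$$
so (5.1) holds, and $[X]_T\le4b\,((G\cdot X)_T+b)$ on $\{\tau=\infty\}$. By part 1, $\mathbb P[\tau\le T]$ is uniformly small for large $b$. Hence the variables $[X]_T$ are bounded in probability.

3. Let $0\le H\le1$ be predictable, $I:=H\cdot X$ and $\varphi(z):=\log(1+e^z)$. Then $0\le\varphi',\varphi''\le1$ and $\varphi(z)\ge z^+$. With $G:=\varphi'(I_-)H$, Itô's formula gives
$$G\cdot X\ge\varphi(I)-1-[X].$$
So (5.1) holds for $\tau:=\inf\{t:X_t>b\text{ or }[X]_t>b-1\}$, and $I_T\le(G\cdot X)_T+b$ on $\{\tau=\infty\}$. By parts 1 and 2, the variables $(H\cdot X)_T$ are bounded from above in probability. Replacing $H$ by $1-H$ gives a lower bound, and stopping gives a bound on $(H\cdot X)^*$. A general integrand is the difference of its positive and negative parts. □

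Let $\mathcal D$ be the closure of $\mathcal X(\Lambda)$ for convergence in $m$-measure. It is convex, and it is bounded in measure by Lemma 5.1.

Every $g\in\mathcal D$ lies below a maximal element of $\mathcal D$. To see this, start from $f_0=g$ and choose $f_{k+1}\ge f_k$ in $\mathcal D$ which maximizes $\int\arctan f\,dm$ among such elements up to $2^{-k}$. The increasing limit belongs to $\mathcal D$ and is maximal.

LEMMA 5.2. *Let $f$ be maximal in $\mathcal D$, and let $X^n,X'^n\in\mathcal X(\Lambda)$ both converge to $f$ in measure. Suppose that $\tilde X^n\in\mathcal X$ and $\tilde X^n\ge X^n\wedge X'^n-\gamma_n$, with positive constants $\gamma_n\to0$. Then $\tilde X^n\to f$ in measure. In particular, $\tilde X^n_T-X^n_T$ and $\tilde X^n_T-X'^n_T$ tend to $0$ in probability.*

PROOF. After dividing by $1+\gamma_n$, we may assume that $\tilde X^n\in\mathcal X(\Lambda)$ and $(f-\tilde X^n)^+\to0$ in measure. Set $\eta^n:=(\tilde X^n-f)^+\wedge1$. If the claim fails, then along a subsequence $\int\eta^n dm\ge\delta>0$ and $(f-\tilde X^n)^+\to0$ a.e.

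Take forward convex combinations of the $\tilde X^n$ which converge a.e. to some $f'\in\mathcal D$. Let $\bar\eta^n$ be the same combinations of the $\eta^n$. Then $f'-f\ge\limsup\bar\eta^n\ge0$, and $\int\limsup\bar\eta^n\,dm\ge\delta$ by Fatou's lemma. This contradicts maximality. The last assertion holds because $m$ charges $\Omega\times\{T\}$. □

THEOREM 5.1. *Every sequence in $\mathcal X(\Lambda)$ has forward convex combinations which converge $m$-a.e. to some $g$, and there is $X\in\mathcal X(\Lambda)$ with $g\le X$ $m$-a.e.*

PROOF. The limit $g\in\mathcal D$ exists by Lemma A1.1 of [10]. Let $f\ge g$ be maximal in $\mathcal D$, and let $X^n\in\mathcal X(\Lambda)$ converge to $f$ in measure. By (M3), it suffices to find a subsequence which is Cauchy in $\mathcal S$. Below, $n$ and $p$ tend to infinity along arbitrary sequences, and $D:=X^p-X^n$.

1. Fix $\varepsilon>0$ and set $\tau:=\inf\{t:D_t>\varepsilon\}$. The process $\tilde X:=1_{[0,\tau]}\cdot X^p+1_{(\tau,T]}\cdot X^n$ belongs to $\mathcal X$. It satisfies $\tilde X\ge X^n\wedge X^p$, and $\tilde X_T\ge X^n_T+\varepsilon$ on $\{\tau\le T\}$. By Lemma 5.2, $\mathbb P[\tau\le T]\to0$. By symmetry, $D^*\to0$ in probability.

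2. We have $[D]=D^2-2D_-\cdot D$. On $\{D^*\le\varepsilon\}$, the last integral equals $\varepsilon\,G\cdot D$ for a predictable $G$ with $|G|\le1$. Lemma 5.1 then shows that $[D]_T\to0$ in probability.

Pass to a subsequence for which $\sum_n[X^{n+1}-X^n]_T^{1/2}<\infty$ a.s., and choose $\mathbb Q\sim\mathbb P$ under which this sum is square integrable. Then $\mathbb E^{\mathbb Q}[D]_T\to0$, and $D$ has a canonical decomposition $D=M+\bar D$ under $\mathbb Q$. The jumps of the drift $\bar D$ are the predictable projections of those of $D$. Hence
$$\mathbb E^{\mathbb Q}[M]_T\le4\,\mathbb E^{\mathbb Q}[D]_T\to0 .$$

3. Let $\Gamma$ be a Hahn set of $\bar D$, and set $G:=1_\Gamma$ and $\tilde X:=G\cdot X^p+(1-G)\cdot X^n$. Then
$$\tilde X-X^n=1_\Gamma\cdot\bar D+1_\Gamma\cdot M,\qquad\tilde X-X^p=-1_{\Gamma^c}\cdot\bar D-1_{\Gamma^c}\cdot M,\tag{5.2}$$
and both drifts are nondecreasing. Set $\sigma:=\inf\{t:\tilde X_t<X^n_t\vee X^p_t-\gamma\}$. By Doob's inequality, we can let $\gamma\to0$ so slowly that $\mathbb Q[\sigma\le T]\to0$.

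Now consider $\hat X:=G^\sigma\cdot X^p+(1-G^\sigma)\cdot X^n\in\mathcal X$, which equals $\tilde X$ before $\sigma$. Since $\tilde X_{\sigma-}\ge X^n_{\sigma-}\vee X^p_{\sigma-}-\gamma$, we have
$$\hat X_t\ge G_\sigma X^p_t+(1-G_\sigma)X^n_t-\gamma\quad\text{for }t\ge\sigma .$$
Thus $\hat X\ge X^n\wedge X^p-\gamma$ at all times. By Lemma 5.2, both sides of each identity in (5.2) tend to $0$ at time $T$. So the total variation of $\bar D$ tends to $0$ in probability, and $D\to0$ in $\mathcal S$. □

5.2. *Proof of Theorem* 2.1. We use the following lemma of [16]. If measurable $\mathbb R^d$-valued functions $h^n$ satisfy $\liminf|h^n|<\infty$ everywhere, there are measurable indices $n_1<n_2<\cdots$ such that $h^{n_k}$ converges everywhere. The normalization and elimination steps below are those of the discrete-time theory, as in [6].

1. Let $H$ and $H'$ dominate $X$ and $X'$. Applying (2.1) on the sets $\{|H|\vee|H'|\le k\}$ shows that $GH+(1-G)H'$ dominates $G\cdot X+(1-G)\cdot X'$. This gives (M1), and (M2) is clear.

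2. Let $X^n\to X$ in $\mathcal S$, where $H^n$ dominates $X^n$. We may assume that $\|X^n-X\|\le2^{-n}$. For predictable indices $n_k\ge k$, set
$$\tilde X^k:=X+\sum_{j\ge k}1_{\{n_k=j\}}\cdot(X^j-X).$$
Then $\|\tilde X^k-X\|\le2^{1-k}$. Checking on the sets $\{n_k\le i,\ |H^{n_k}|\le i\}$ shows that $H^{n_k}$ dominates $\tilde X^k$. We may therefore pass to predictable subsequences.

Suppose that, at each $(\omega,t)$, at most $j$ coordinates of the sequence $(H^n)$ are not identically zero in $n$. We prove by induction on $j$ that $X\in\mathcal X(K,R)$. The case $j=d$ gives (M3). For $j=0$ we have $X^n\preceq0$, and so $X\preceq0$.

Let $j\ge1$ and $F:=\{\liminf|H^n|<\infty\}$. After passing to a predictable subsequence, $H^n\to H$ on $F$, and $H^n/(1+|H^n|)\to G$ on $F^c$ with $|G|=1$. Set $H:=0$ on $F^c$ and $G:=0$ on $F$. Applying (2.2) on $F\cap\{\sup_n|H^n|\le k\}$ shows that $H$ dominates $1_F\cdot X$.

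For $\lambda>0$, set $v^n:=1_{F^c}\lambda/(\lambda+|H^n|)$. By part 1, $v^n\cdot X^n\preceq R(v^nH^n)$. The left-hand side tends to $0$ in $\mathcal S$, since $v^n\to0$ pointwise. The plans $v^nH^n$ are bounded by $\lambda$ and tend to $\lambda G$. So $\lambda G$ is a plan and $0\preceq R(\lambda G)$. By (N), $G1_{E^c}$ is reversible for some idle set $E$.

On $F^c\setminus E$, let $i$ be the first index with $G^i\ne0$, and define
$$\tilde H^n:=\Big(H^n-\frac{H^{n,i}}{G^i}\,G\Big)1_{F^c\setminus E}.$$
By reversibility and idleness, $\tilde H^n$ is a plan which dominates $1_{F^c}\cdot X^n$. At each point, at most $j-1$ of its coordinates are not identically zero. By induction, $1_{F^c}\cdot X\in\mathcal X(K,R)$, and (M1) gives $X\in\mathcal X(K,R)$. This proves (i).

3. Only the "if" part of (ii) needs a proof. Let $X\ge-1$ be dominated by $H$, and set $\Gamma_k:=\{|H|\le k\}$ and $\sigma_k:=\inf\{t:(1_{\Gamma_k^c}\cdot X)_t>1\}$. Then $\mathbb P[\sigma_k\le T]\to0$. The processes $1_{\Gamma_k}\cdot X$ and $1_{\Gamma_k^c}\cdot X$ never jump together, so $1_{\Gamma_k}\cdot X\ge-2$ on $[0,\sigma_k]$.

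By (2.1), the gain of the bounded plan $\frac12H1_{\Gamma_k\cap[0,\sigma_k]}$ is at least $\frac12(1_{\Gamma_k}\cdot X)^{\sigma_k}\ge-1$. The terminal value of this lower bound tends to $X_T/2$ in probability. NUPBR follows.

4. Let $X\ge-\Lambda$ be dominated by $H$, and set $C^k:=R(H1_{\Gamma_k})-1_{\Gamma_k}\cdot X$. Then $0\preceq C^k\preceq C^{k+1}$, and $H$ dominates $X+C^k$. Since $\Lambda$ is viable, the increasing sequence $C^k_T$ is bounded in probability. Hence $C^k$ converges in variation to a nondecreasing process $C$, and $R(H1_{\Gamma_k})\to X+C$ in $\mathcal S$. This proves (iii). □

**6. Dual formulation and proofs of the fundamental theorems.** We begin with a version of Yan's separation argument [29].

LEMMA 6.1. *Let $\mu$ be a finite measure, and let $\mathcal G\subset L^\infty(\mu)$ be convex, with $0\in\mathcal G$ and $\mathcal G-L^\infty_+\subset\mathcal G$. Assume that:*

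(a) *$\mathcal G$ contains the a.e. limits of its uniformly bounded sequences;*

(b) *if $\mu(E)>0$, then $n1_E\notin\mathcal G$ for some $n$.*

*Set $a(y):=\sup_{g\in\mathcal G}\int yg\,d\mu$ and $\mathcal Y:=\{y\in L^1:y>0\text{ a.e.},\ a(y)<\infty\}$. Then $\mathcal Y\ne\varnothing$, and $g\in L^\infty$ belongs to $\mathcal G$ if and only if $\int yg\,d\mu\le a(y)$ for all $y\in\mathcal Y$.*

PROOF. By (a) and the Krein–Šmulian theorem, $\mathcal G$ is weak\* closed. So for each $g\notin\mathcal G$ there is $y\in L^1$ with $\int yg\,d\mu>a(y)\ge0$, and necessarily $y\ge0$. By (b), every nonnull set is charged by some $y\ge0$ with $a(y)<\infty$.

This class of functions $y$ is stable under countable sums with small enough positive weights. It therefore contains an element $y^0$ of maximal support, and $y^0>0$ a.e. Finally, if $y$ separates $g$ from $\mathcal G$, so does $y+\varepsilon y^0$ for small $\varepsilon>0$. □

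LEMMA 6.2. (i) *If local supermartingales $U^j$, null at $0$, increase to a càdlàg process $U$, then $U$ is a local supermartingale.*

(ii) *Let $Z$ be a local martingale, $U\in\mathcal S$, and let $G\ge0$ be predictable and locally bounded. If $ZU$ is a local supermartingale, so is $Z(G\cdot U)$.*

PROOF. For (i), localize so that $(U^1)^*$ is integrable. Each $U^j$ is then a supermartingale, and monotone convergence applies. For (ii), note that $ZU$ differs by a local martingale from $Z_-\cdot U+[Z,U]$. Replacing $U$ by $G\cdot U$ integrates the latter process against $G$. □

We apply part (i) with the truncations
$$X^{(j)}:=X-\sum_{s\le\cdot}(\Delta X_s-j)^+ .$$
They increase to $X$, and they belong to $\mathcal X$ if $X$ does. They are locally bounded if $X$ is locally bounded from below.

The next lemma turns a measure on $\Omega\times[0,T]$ into a price system. The factorization of optional measures is known from [1, 18]. The supremum in part 2 of the proof is the upper variation of [12].

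LEMMA 6.3. *Let $y\in L^1(m)$ satisfy $y\ge0$, $y_T>0$ a.s., and*
$$a:=\sup\Big\{\int yX\,dm:X\in\mathcal X\text{ bounded}\Big\}<\infty .$$
*Define*
$$V_t:=\int_0^ty_s\,ds,\qquad N_t:=\mathbb E[V_T+y_T|\mathcal F_t],\qquad Y:=N-V,\qquad Z:=\mathcal E(Y_-^{-1}\cdot N).$$
*Then there is $A$ such that $(Z,A)$ is a price system and $\mathbb E[(Y_-\cdot A)_T]\le a$.*

PROOF. 1. Since $Y_t\ge\mathbb E[y_T|\mathcal F_t]$, we have $\inf_tY_t>0$. Also $\Delta N=\Delta Y>-Y_-$, so $Z$ is a strictly positive local martingale. For $X\in\mathcal S$, integration by parts gives
$$\Phi(X):=YX+X\cdot V=X_-\cdot N+Y_-\cdot X+[N,X].\tag{6.1}$$
If $X$ is locally bounded, $Y_-\cdot X+[N,X]$ is special. Denote its drift by $\beta(X)$. The map $\beta$ is linear and commutes with integration of bounded predictable processes.

Let $X\in\mathcal X$ be locally bounded. Choose $\tau$ such that $X^\tau$ is bounded, $\beta(X)^\tau$ has integrable variation and $(\Phi(X)-\beta(X))^\tau$ is a martingale. Since $\Phi(X^\tau)=\Phi(X)^\tau+X_\tau(N-N^\tau)$ and $Y_T=y_T$,
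$$\mathbb E[\beta(X)_\tau]=\mathbb E[\Phi(X^\tau)_T]=\int yX^\tau dm\le a .$$
If $\beta(X)$ is nondecreasing, it follows that $\mathbb E[\beta(X)_T]\le a$.

2. Let $X,X'\in\mathcal X$ be locally bounded, and let $\Gamma$ be a Hahn set of $\beta(X)-\beta(X')$. Then
$$\beta(X)\vee\beta(X'):=\beta(1_\Gamma\cdot X+1_{\Gamma^c}\cdot X')$$
lies above both $\beta(X)$ and $\beta(X')$ for $\preceq$. The nondecreasing processes of the form $\beta(X)$ thus form a directed family containing $0$.

Choose $\Pi^1\preceq\Pi^2\preceq\cdots$ in this family so that $\mathbb E[\Pi^k_T]$ tends to the supremum over the family. They converge uniformly to a nondecreasing predictable càdlàg process $\Pi$ with $\mathbb E[\Pi_T]\le a$. For any locally bounded $X\in\mathcal X$,
$$\beta(X)-\Pi\preceq(\beta(X)\vee\Pi^k)-\Pi^k .$$
The right-hand side is nondecreasing, and its terminal value tends to $0$ in $L^1$. Hence $\beta(X)\preceq\Pi$.

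3. Set $A:=Y_-^{-1}\cdot\Pi$. Since $A$ is predictable, $[N,A]$ is a local martingale. For locally bounded $X\in\mathcal X$, the process $Z(X-A)$ therefore differs by a local martingale from
$$(Z_-/Y_-)\cdot(\beta(X)-\Pi),$$
which is nonincreasing. If $X$ is only locally bounded from below, apply this to $X^{(j)}$ and use Lemma 6.2(i). □

PROOF OF THEOREM 3.1. 1. Let $(Z,A)$ be a price system. Choose $\tau_k\in\mathcal T(Z,A)$ with $\mathbb P[\tau_k=T]\to1$, and constants $a_k\ge A_{\tau_k}$. For $X\in\mathcal X(1)$, the process $Z(1+a_k+X-A)$ stopped at $\tau_k$ is a nonnegative local supermartingale. Hence
$$\mathbb E[Z_T(1+X_T)1_{\tau_k=T}]\le1+a_k ,$$
and NUPBR follows.

2. Conversely, assume NUPBR and set
$$\mathcal G:=\{g\in L^\infty(m):g\le X\ m\text{-a.e. for some }X\in\mathcal X\}.$$
We check the assumptions of Lemma 6.1. Let $g^n\le X^n$ with $|g^n|\le b$ and $g^n\to g$ a.e., where $b\ge1$. Then $X^n\ge-b$ *at all times*, so Theorem 5.1 applies with $\Lambda=b$ and gives $g\in\mathcal G$. This is (a).

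If $n1_E\le X$, then $X\ge0$ and $\mathbb P[X^*\ge n]\ge m(E)/(T+1)$. By Lemma 5.1, this is impossible for large $n$ when $m(E)>0$. This is (b).

Lemma 6.1 provides $y\in\mathcal Y$, and Lemma 6.3 provides a price system. □

PROOF OF COROLLARY 3.1. Assume (i). If $X\in\mathcal X(K^1,R)$ and $X\ge-1$, then $1+X/2$ is a funded wealth process. So $\mathcal X(K^1,R)$ satisfies NUPBR and has a price system $(Z,A)$.

Let $\mathcal W$ be funded by a plan $H$, and set $v:=1/(1+\mathcal W_-)$. The plan $vH$ takes values in $K^1$ and dominates $v\cdot\mathcal W$. The jumps of $v\cdot\mathcal W$ are at least $-1$, so it is locally bounded from below. Hence $Z(v\cdot\mathcal W-A)$ is a local supermartingale. Lemma 6.2(ii) with $G=1+\mathcal W_-$ gives (ii).

Conversely, assume (ii), let $x=1$ and set $U:=\mathcal W-1-(1+\mathcal W_-)\cdot A$. Since $A$ is predictable, variation of constants gives
$$(1+\mathcal W)/\mathcal E(A)=2+\mathcal E(A)^{-1}\cdot U .$$
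By Lemma 6.2(ii), $Z(1+\mathcal W)/\mathcal E(A)$ is a positive supermartingale starting from $2$. This implies (i). □

PROOF OF THEOREM 3.2. If $x+X\ge g$ and $\tau\in\mathcal T(Z,A)$, then $Z(x+X-A)$ stopped at $\tau$ is a local supermartingale bounded from below by a martingale. It is thus a supermartingale, which gives (3.2).

Conversely, assume (3.2). Take $\mathcal G$ as in the proof of Theorem 3.1, fix $y\in\mathcal Y$, and use the notation of Lemma 6.3. With $D:=\exp(-\int_0^\cdot y_s/Y_s\,ds)$, we have $Y=Y_0ZD$ and $dV=-Y_0Z\,dD$.

Fix $\tau\in\mathcal T(Z,A)$. Apply (3.2) at the times $\tau\wedge\inf\{t:D_t\le z\}$ and integrate over $z\in(0,1)$. This yields
$$\mathbb E\Big[\int_0^\tau g\,dV+Y_\tau g_\tau\Big]\le xY_0+\mathbb E[\Phi(A)_\tau].$$
By (6.1), the nonnegative process $\Phi(A)$ is the sum of $Y_-\cdot A$ and a local martingale. Fatou's lemma gives $\mathbb E[\Phi(A)_\tau]\le a(y)$. Let $\tau$ run through a localizing sequence. Since $Y_0=\int y\,dm$, we obtain
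$$\int y(g-x)\,dm\le a(y).$$
By Lemma 6.1, $g\wedge n-x\in\mathcal G$ for all $n$. The corresponding gains are bounded from below by $-|x|$. Theorem 5.1 then gives $X\in\mathcal X$ with $X\ge g-x$. □

PROOF OF THEOREM 3.3. 1. Let $L$ be consistent. We apply Lemma 6.1 to $\mathcal C_L$ and $\mathbb P$. If $g^n\le X^n_T$, with $X^n$ $L$-admissible and $g^n\ge-b$, then $X^n\ge-b-L$ by (L2). Theorem 5.1 with $\Lambda=1+b+L$ shows that every a.s. limit of the $g^n$ lies below the terminal value of an $L$-admissible gain. This gives (a).

If $n1_E\le X_T$, then $X\ge-L$ by (L2), so (b) follows from (L1). Hence some $\mathbb Q\sim\mathbb P$ has $\alpha(\mathbb Q)\le\alpha_L(\mathbb Q)<\infty$.

The dual condition in (i) holds if and only if $g\wedge n-x\in\mathcal C_L$ for all $n$, by Lemma 6.1 and monotone convergence. By the closure property just proved, this is equivalent to the existence of an $L$-admissible $X$ with $x+X_T\ge g$.

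2. Let $\mathbb Q$ be a pricing measure. Apply Lemma 6.3 with $y_T=d\mathbb Q/d\mathbb P$ and $y=0$ before $T$. Then $Y=Z$ is the density process of $\mathbb Q$, and $\mathbb E^{\mathbb Q}[A_T]\le\alpha(\mathbb Q)$. We now work under $\mathbb Q$, so that $X-A$ is a local supermartingale whenever $X\in\mathcal X$ is locally bounded from below. Set $M_t:=\mathbb E^{\mathbb Q}[A_T|\mathcal F_t]$ and $L:=M-A$.

Let $X\ge-a-L$ be $L$-admissible. Then $(\Delta X)^-\le|a|+M+X_-^+$, and the running supremum of the right-hand side is locally integrable. So each $X^{(j)}$ is special. By (B), $1_{\Gamma_k}\cdot X^{(j)}\preceq X^k$, and the drift of $X^k$ is $\preceq A$. Letting $k\to\infty$, we see that the drift of $X^{(j)}$ is $\preceq A$.

By Lemma 6.2(i), $X-A$ is a local supermartingale. It is bounded from below by $-a-M$, so it is a supermartingale. Hence $\mathbb E^{\mathbb Q}[X_T]\le\mathbb E^{\mathbb Q}[A_T]$, which gives (L1). If $X_T\ge-b$, then $X_t-A_t\ge-b-M_t$, which is (L2). □

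PROOF OF COROLLARY 3.2. Assume NA and NUPBR. Let $X\in\mathcal X$ be bounded from below with $X_T\ge-b$, and set $F:=\{X_t<-b\}$ for some $t<T$. The gain $1_F(X-X^t)\in\mathcal X$ is bounded from below, and its terminal value is positive on $F$ and zero elsewhere. By NA, $\mathbb P[F]=0$. Thus $L=0$ is consistent. Since $\varepsilon1_E\notin\mathcal C_0$, Theorem 3.3(i) gives a pricing measure with $\alpha(\mathbb Q)<\varepsilon\,\mathbb Q[E]$.

Conversely, any pricing measure implies NUPBR. An arbitrage satisfies $X_T\ge\varepsilon1_E$ for some $\varepsilon>0$ and some nonnull $E$, which forces $\alpha(\mathbb Q)\ge\varepsilon\,\mathbb Q[E]$ for all $\mathbb Q$. □

**7. Proof of the existence result for the optimal consumption problem.** Let $\mu:=\mathbb P\otimes d\kappa$, a measure of mass at most $1$. The set $\mathcal A(x)$ is convex and solid, and contains the constant $x$. The gains which finance its elements lie in $\mathcal X(1+x+L)$.

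LEMMA 7.1. *Under* (L1), *$\mathcal A(x)$ is bounded in $\mu$-measure. Every sequence in $\mathcal A(x)$ has forward convex combinations which converge $\mu$-a.e. to an element of $\mathcal A(x)$.*

PROOF. The variables $\int_0^Tc\,d\kappa\le x+X_T$ are bounded in probability. The first claim follows from
$$\mu(c\ge M)\le\mathbb E\Big[1\wedge M^{-1}\int_0^Tc\,d\kappa\Big].$$
Let $c^n$ be financed by $X^n$. Taking convex combinations twice, we may assume that $c^n\to c$ $\mu$-a.e. and, by Theorem 5.1, that $X^n\to g\le X$ $m$-a.e. for some $X\in\mathcal X$. Fatou's lemma gives $\int_0^\cdot c\,d\kappa\le x+X+L$ $m$-a.e., and hence at all times. □

PROOF OF THEOREM 4.1. 1. We first show that
$$\lim_{M\to\infty}\ \sup_{c\in\mathcal A(x)}\int_{\{c\ge M\}}U(c)\,d\mu=0 .\tag{7.1}$$
We use the disjoint sets argument of Kramkov and Schachermayer [21], with averages in place of sums.

If (7.1) fails, there is $\delta>0$ with the following property. For every large $M$ there are $c\in\mathcal A(x)$ and an optional $E\subset\{c\ge M\}$ such that $2\delta<\int_EU(c)\,d\mu<\infty$. By Lemma 7.1, $\mu(E)$ is uniformly small for large $M$.

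Fix $n$. Choose such pairs $(c^k,E_k)$ successively for $k\le n$, with $M\ge2nc_0$ so large that $\int_{E_j\cap E_k}U(c^j)\,d\mu<\delta/n$ for $j<k$. After removing the later sets from each $E_j$, the sets are disjoint and $\int_{E_j}U(c^j)\,d\mu>\delta$. The consumption
$$c:=\frac x2+\frac1{2n}\sum_{k\le n}c^k1_{E_k}$$
belongs to $\mathcal A(x)$. By (4.1), $U(c)\ge(2n)^{-\gamma}U(c^k)$ on $E_k$. Therefore
$$u(x)\ge n\delta(2n)^{-\gamma}-|U(x/2)| .$$
For large $n$ this contradicts $u(x)<\infty$.

2. By Lemma 7.1 and concavity, some maximizing sequence converges $\mu$-a.e. to an element $c^*\in\mathcal A(x)$. By (7.1) and Fatou's lemma, $\int U(c^*)\,d\mu\ge u(x)$. This proves (i).

3. In the setting of (ii), scaling down an unbounded profit gives $c^n\in\mathcal A(x)$ and $\delta>0$ such that $E_n:=\{c^n_T\ge n\}$ has probability at least $\delta$. Let $c\in\mathcal A(x)$, and set $\varepsilon:=n^{-1/2}$ and $\tilde c^n:=(1-\varepsilon)c+\varepsilon c^n$. Then
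$$\mathbb E\,U(\tilde c^n_T)\ge\mathbb E\,U((1-\varepsilon)c_T)+\mathbb E\big[1_{E_n}(U(\sqrt n)-U(c_T))^+\big].$$
The first term tends to $\mathbb E\,U(c_T)$. The second has a positive lower limit, because $U(\infty)>U(c_T)$ a.s. Hence $c$ is not optimal. □
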